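# A Constant-Factor Approximation for Unit Interval Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit Interval Editing asks for the fewest edge insertions and deletions that turn a graph into a unit interval graph. It is the analogue of correlation clustering in which the hidden structure is a line, and it is the case of seriation in which the data take two values. We give a randomized polynomial-time $O(1)$-approximation, to our knowledge the first. We also show that the problem has no approximation scheme unless $\mathsf P=\mathsf{NP}$, so its approximability is determined up to the value of the constant. The algorithm solves no linear program. It builds on the correlation metric of Davies, Moseley, and Newman, which we use to measure positions along the hidden line.

## 1 Introduction

Many similarity data sets come from objects that lie along a line, such as archaeological deposits in time [23] or DNA fragments of equal length along a chromosome [16]. The input is a graph $G=(V,E)$ whose edges join the pairs observed to be similar. Without errors, $G$ would be a *unit interval graph*: its vertices could be placed on the real line so that two are adjacent exactly when they are at distance at most one. The *Unit Interval Editing* problem asks for a unit interval graph $H$ on $V$ with the fewest *disagreements*, meaning pairs that are an edge in exactly one of $G$ and $H$. We write $\mathsf{OPT}$ for this minimum.

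For example, suppose that two excavated graves are declared similar when they contain the same styles of pottery. Similarity is then far from transitive, since an early grave and a late grave may both resemble one from the middle period. Correlation clustering would count this as an error and would cut the timeline into pieces. Unit Interval Editing charges only for observations that no timeline explains.

The problem is NP-hard [6]. Constant-factor approximations are known if one deletes vertices instead of editing edges [7, 17], and if the target is a disjoint union of cliques [1]. Neither carries over directly. Deleting a vertex may remove many edges to repair one wrong pair. Clustering may pay for a constant fraction of the edges even when $\mathsf{OPT}=0$. Moreover, the obstructions include induced cycles of every length, so errors cannot all be detected locally. This leaves the following question.

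> *Can a unit interval graph with $O(\mathsf{OPT})$ disagreements be found in polynomial time, for every input graph?*

### 1.1 Results

The answer is yes.

**Theorem 1.** *There is a randomized polynomial-time algorithm that, given a graph $G$, returns a unit interval graph that with high probability has at most $3444\cdot\mathsf{OPT}$ disagreements.*

We have not optimized the constant or the running time, whose exponent is large.

A dissimilarity $R$ on $V$ is *Robinson* if $V$ has an order in which $R(u,w)\ge\max\{R(u,v),R(v,w)\}$ whenever $u<v<w$. Seriation with errors asks for the Robinson dissimilarity closest to a given one.

**Corollary 1.** *Given a dissimilarity $D$ with two distinct values, one can find in randomized polynomial time a single Robinson dissimilarity $R$ such that, with high probability, $\|D-R\|_p$ is within a factor $2\cdot 3444^{1/p}$ of optimal for every $p\in[1,\infty]$. The norm is taken over pairs.*

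Theorem 1 is limited in two ways, both proved in Appendix A. First, the ratio cannot be brought arbitrarily close to one.

**Theorem 2.** *Unit Interval Editing has no polynomial-time approximation scheme unless $\mathsf P=\mathsf{NP}$.*

Second, in correlation clustering one solution is $O(1)$-approximate for all norms of the vector that counts disagreements at each vertex [13]. This fails on the line.

**Proposition 1.** *There are $n$-vertex graphs for which every unit interval graph is a factor $\Omega(n^{1/4})$ from optimal in the $\ell_1$-norm or in the $\ell_\infty$-norm of that vector.*

### 1.2 Related work

Unit interval graphs were characterized by Roberts [22]. Burzyn, Bonomo, and Durán [6] proved the editing problem NP-hard, and Cao [7] proved it fixed-parameter tractable. The vertex deletion problem has a 6-approximation [7, 17]. A polynomial kernel for editing to general interval graphs appeared recently [24]. We know of no earlier constant-factor approximation for editing to unit interval graphs.

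For Robinson fitting, Barthélemy and Brucker [4] proved hardness results, and Chepoi and Seston [9] gave a 16-approximation for the maximum error. Ghandehari and Janssen [15] bound the total error for a given order. Janssen and Smith [18] recover the order from neighborhood counts in random models. For trees in place of lines, Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup [10] approximate the total error within a constant factor.

Our starting point is the correlation metric of Davies, Moseley, and Newman [12, 13]; see also Cao, Li, and Ye [8]. We use several other known ideas. Comparing sets through their lowest-ranked elements is Broder's min-hashing [5], and grouping vertices around low-ranked neighbors resembles Pivot [1]. Sorting by a noisy count is in the spirit of Coppersmith, Fleischer, and Rudra [11]. Repairing a matrix one axis at a time is familiar from monotonicity testing [14]. Enumerating logarithmically many bits is standard for dense problems [2].

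## 2 Preliminaries

### 2.1 Notation

Let $n=|V|$, and let $\oplus$ denote symmetric difference. For a graph $F$ on $V$, the neighborhood $N_F(v)$ always includes $v$. Put $\Delta_v=|N_G(v)|$ and $\operatorname{vol}(X)=\sum_{v\in X}\Delta_v$. To *isolate* a vertex is to delete its edges.

An order on $V$ is an *umbrella order* for $F$ if $u<v<w$ and $uw\in E(F)$ imply $uv,vw\in E(F)$. A graph is a unit interval graph if and only if it has an umbrella order [20, 22]. In particular, isolating vertices preserves the class.

For the analysis, fix an optimal graph $H$ with an umbrella order $<$, and identify $V$ with $\{1,\dots,n\}$ in this order. Then $N_H(v)$ is an interval $[l(v),r(v)]$, and both $l$ and $r$ are nondecreasing. The neighbors of $v$ on either side of $v$ form a clique. Define
$$x(v)=l(v)+r(v),\qquad y(v)=|N_G(v)\oplus N_H(v)|,\qquad \delta_F(u,v)=|N_F(u)\oplus N_F(v)|.$$
We call $x(v)$ the *coordinate* of $v$. Note that $\sum_v y(v)=2\,\mathsf{OPT}$. The following two facts are immediate.

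**Fact 1.** *For all $u,v$ we have $|\delta_G(u,v)-\delta_H(u,v)|\le y(u)+y(v)$. If $u<v$ are adjacent in $H$, then $\delta_H(u,v)=x(v)-x(u)$.*

**Fact 2.** *Rank $V$ uniformly at random, and let $A\cup B\neq\emptyset$. The lowest element of $A\cup B$ lies in $A\oplus B$ with probability $|A\oplus B|/|A\cup B|$. Otherwise it is the lowest element of both $A$ and $B$.*

### 2.2 Summary of work by Davies, Moseley, and Newman

The *correlation metric* of [12] is $\delta_G(u,v)/|N_G(u)\cup N_G(v)|$. In [13] it replaces the linear programming solution in the rounding algorithm of Kalhan, Makarychev, and Zhou [19]. Three observations drive that analysis.

- If $u$ and $v$ share an optimal cluster, the numerator is at most $y(u)+y(v)$.
- The denominator offsets the number of times a vertex is charged, so exchanging the order of summation bounds the total cost by the optimum.
- A vertex whose fractional cost is large compared with its degree can be isolated.

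We use all three observations, but no theorem from those papers.

### 2.3 Technical overview

Fact 1 extends the first observation. Along an edge of $H$, the numerator of the correlation metric measures a difference of coordinates, up to the disagreements at the two ends. Section 3 shows that approximate coordinates suffice. The difficulty is that $\delta_G$ has no sign and is informative only for nearby vertices.

We rank the vertices at random and let each vertex point to its lowest-ranked neighbor. By Fact 2, the pointers of $v$ in $G$ and in $H$ differ with probability at most $y(v)/\Delta_v$. As in the second observation, this pays for isolating $v$. In fact it pays for isolating every vertex whose chain of pointers passes through $v$.

The pointers divide $V$ into *basins*, which in $H$ are intervals. Adding up $\delta_G$ along a chain estimates the distance from a vertex to the root of its basin. It remains to order the basins, and to decide on which side of its root each vertex lies.

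For the first task we select heavy links between basins. For the second we group the vertices of a basin so that only $O(\log n)$ groups matter, and we try all assignments of sides. A dynamic program then chooses among these assignments. It uses the third observation to isolate vertices that ended up in the wrong place.

## 3 A Special Case: Known Coordinates

Suppose first that estimates of the coordinates are given. Sorting by the estimates loses only a constant times their total error.

**Lemma 1.** *Let $\tilde x:V\to\mathbb Z$ be nondecreasing along an order $\prec$, and let $m=\sum_v|\tilde x(v)-x(v)|$. Some graph with umbrella order $\prec$ differs from $H$ on at most $3m$ pairs.*

*Proof.* For $u<v$ we have $0\le r(v)-r(u)\le x(v)-x(u)$. Hence
$$\varphi(t)=\min\Big\{n,\ \min_v\big(r(v)+\max\{0,t-x(v)\}\big)\Big\}$$
is a nondecreasing 1-Lipschitz map $\mathbb Z\to\{1,\dots,n\}$ with $\varphi(x(v))=r(v)$. Define $\psi$ in the same way from $l$.

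Let $A(u,v)=\mathbf 1[v\le r(u)]=\mathbf 1[u\ge l(v)]$. Two vertices are adjacent in $H$ exactly when $A(u,v)=A(v,u)=1$.

First let $A_1(u,v)=\mathbf 1[v\le\varphi(\tilde x(u))]$. This matrix differs from $A$ in at most $m$ entries, and each of its columns is the indicator of a suffix of $\prec$.

Next let column $v$ of $A_2$ be the indicator of the last $n+1-\psi(\tilde x(v))$ vertices of $\prec$. The column sums of $A_1$ differ from those of $A$ by at most $m$ in total. The same holds for $A_2$, because column $v$ of $A$ has sum $n+1-l(v)$. Two suffixes differ in as many entries as their lengths do. So $A_1$ and $A_2$ differ in at most $2m$ entries, and $A$ and $A_2$ differ in at most $3m$.

Along $\prec$, the entry $A_2(u,v)$ is nondecreasing in $u$ and nonincreasing in $v$. Join $u\prec v$ when $A_2(u,v)=1$. This graph has umbrella order $\prec$. For $u\prec v$ we have $A_2(v,u)\ge A_2(u,u)\ge A_2(u,v)$, so adjacency is equivalent to $A_2(u,v)=A_2(v,u)=1$. The lemma follows. ∎

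## 4 Proof of Theorem 1

We state the algorithm and then analyze its steps in order.

**Step 1 (basins).** Draw two independent uniformly random rankings of $V$. "Lowest" refers to the first ranking unless we say otherwise. For a graph $F$, let $h_F(v)$ be the lowest vertex of $N_F(v)$. The sequence $v,h_F(v),h_F(h_F(v)),\dots$ decreases in rank until it reaches a fixed point, the *$F$-root* of $v$. This sequence, ending at the root, is the *$F$-trajectory* of $v$, and its number of steps is the *depth* of $v$. The vertices with a common root form an *$F$-basin*. Compute these objects for $F=G$.

**Step 2 (order of the basins).** Give a *route* to each edge $ab$ of $G$ whose ends have different roots $\alpha,\beta$. If some third $G$-root $z$ has $a,b\in N_G(z)$, choose one and use the route $\alpha,z,\beta$. Otherwise use the route $\alpha,\beta$.

A *link* is any pair of $G$-roots. Its weight is the number of routes on which its two roots are consecutive. Each root marks its two heaviest links, or all its links if it has fewer than two. Keep the links marked by both ends, and then remove a lightest link from every cycle. Concatenate the resulting paths arbitrarily to obtain an order of the basins.

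**Step 3 (candidate orders within a basin).** For $w$ with $G$-trajectory $w=u_0,\dots,u_k=z$, let
$$L(w)=\sum_{i<k}\delta_G(u_i,u_{i+1}),\qquad \mu(w)=\min\{L(w),\Delta_w\}.$$
Each vertex with $L(w)>0$ receives a *tag*:

- If $k\ge2$, it receives the *outer* tag $u_{k-1}$.
- If $k=1$, it receives as its *inner* tag the lowest element of $N_G(w)\oplus N_G(z)$ under the second ranking.

A *class* consists of the vertices of one basin that have the same kind of tag and the same tag. Let $t=\lceil2\log_2n\rceil+5$. In each basin, *select* the $8t$ classes of largest total $\mu$, or all classes if there are fewer.

A *candidate* for the basin gives each selected class a sign $\pm1$, and gives all other vertices the sign $+1$. It sorts the basin by $\operatorname{sign}(w)L(w)$, breaking ties by a fixed rule. Each basin has at most $2^{8t}=O(n^{16})$ candidates.

**Step 4 (choice of the graph).** An order $\pi$ is *admissible* if it lists the basins as in Step 2 and sorts each by one of its candidates. A graph is *short* if each edge joins vertices in the same basin or in basins at most two places apart.

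Let $F$ be a short graph with an admissible umbrella order $\pi$. A disagreement $uv$ between $G$ and $F$ is *charged to $v$* if $\Delta_v\le\Delta_u$. Let $c^-(v)$ and $c^+(v)$ count the disagreements charged to $v$ whose other end is before and after $v$, respectively. Find $(\pi,F)$ minimizing
$$\Phi(\pi,F)=\sum_v\Big(\min\{c^-(v),\Delta_v\}+\min\{c^+(v),\Delta_v\}\Big).$$
Isolate every $v$ with $\max\{c^-(v),c^+(v)\}\ge\Delta_v$, and return the resulting graph.

### 4.1 Basins

We first describe the basins of $H$.

**Lemma 2.** *The following hold for every ranking.*

*(a) The map $h_H$ is nondecreasing. Consequently, $H$-trajectories are monotone and $H$-basins are intervals.*

*(b) Distinct $H$-roots are nonadjacent in $H$.*

*(c) Suppose $u\ne w$ lies on the $H$-trajectory of $w$. Let $I$ be the smallest interval containing $N_H(w)$ and $u$. Then $u$ is the lowest vertex of $I$. If $u\notin N_H(w)$, then the second lowest vertex of $I$ lies in $N_H(u)$.*

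*Proof.* (a) If $u<v$ and $h_H(v)<h_H(u)$, then
$$l(u)\le l(v)\le h_H(v)<h_H(u)\le r(u)\le r(v).$$
Both pointers then lie in both neighborhoods, so each is lower than the other, which is impossible. The consequences follow by iterating $h_H$.

(b) Each of two adjacent roots would be lower than the other.

(c) Let the trajectory begin $w=u_0,\dots,u_k=u$. Consecutive intervals $N_H(u_i)$, $i<k$, overlap, so their union contains $I$. None of them contains a vertex lower than $u$. This proves the first claim.

If $u\notin N_H(w)$, then $k\ge2$. By symmetry assume $w<u$, so that $I=[l(w),u]$. The same argument shows that $u_{k-1}$ is the lowest vertex of $[l(w),u_{k-1}]$. Hence the second lowest vertex of $I$ lies in $[u_{k-1},u)\subseteq N_H(u)$. ∎

Call $u$ *exposed* if $h_G(u)\ne h_H(u)$. Call $w$ *lost* if its $H$-trajectory contains an exposed vertex, and let $\Lambda$ be the set of lost vertices. A vertex outside $\Lambda$ has the same trajectory in $G$ and in $H$, and that trajectory avoids $\Lambda$. Let $Y(w)$ be the sum of $y(u)$ over the $H$-trajectory of $w$.

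**Lemma 3.** *We have $\mathbb E\big[\sum_wY(w)\big]\le10\,\mathsf{OPT}$ and $\mathbb E[\operatorname{vol}(\Lambda)]\le10\,\mathsf{OPT}$.*

*Proof.* Fix $u$. For $w\ne u$, let $I_w$ be the interval of Lemma 2(c), and let $s_w=|I_w|$. Let $p_w$ be the probability that the ranking within $I_w$ satisfies the conclusion of Lemma 2(c).

If $w\in N_H(u)$, then $p_w=1/|N_H(w)|$. The neighbors on one side of $u$ form a clique, so their values $p_w$ sum to at most $1$.

Now let $w<l(u)$, and put $q=u-l(u)$ and $j=u-w\ge q+1$. Since $s_w\ge j+1$,
$$p_w=\frac{q}{s_w(s_w-1)}\le\frac q{j(j+1)}.$$
These values also sum to at most $1$, and the same holds for $w>r(u)$.

Counting $w=u$ as well, the expected number of trajectories through $u$ is at most $5$. Thus $\mathbb E[\sum_wY(w)]\le5\sum_uy(u)=10\,\mathsf{OPT}$.

If $u$ is exposed, then some $v\in N_G(u)\oplus N_H(u)$ is the lowest vertex of $N_H(u)\cup\{v\}$. Fix such a pair $u,v$. Let $\mathcal E_w$ be the event that $v$ is lowest in this set and that $u$ is on the $H$-trajectory of $w$. Clearly $\Pr[\mathcal E_u]\le1/|N_H(u)|$.

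For $w\ne u$, the event $\mathcal E_w$ requires that $v\notin I_w$ and that $v$ is lowest in $I_w\cup N_H(u)\cup\{v\}$. The latter event is independent of the ranking within $I_w$. Hence
$$\Pr[\mathcal E_w]\le\frac{p_w}{\max\{s_w,|N_H(u)|\}}.$$
So $|N_H(w)|\Pr[\mathcal E_w]$ is at most $1/|N_H(u)|$ for each neighbor $w\neq u$ of $u$, and at most $p_w$ for each non-neighbor. Summing,
$$\sum_w|N_H(w)|\Pr[\mathcal E_w]\le1+1+2=4.$$
There are $2\,\mathsf{OPT}$ ordered pairs $(u,v)$, so $\mathbb E[\sum_{w\in\Lambda}|N_H(w)|]\le8\,\mathsf{OPT}$. Finally, $\Delta_w\le|N_H(w)|+y(w)$. ∎

### 4.2 Ordering the basins

Call an $H$-root *stable* if it is not lost. Equivalently, it is a root in both $G$ and $H$. Every vertex outside $\Lambda$ has a stable root. Let $P$ be the path of links through the stable roots in the order $<$.

A link of $P$ is *broken* if it is absent from the paths produced in Step 2. Removing the broken links splits $P$ into *segments*. The basins of a segment are consecutive in the order of Step 2, either forwards or backwards.

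Call an edge $ab$ of $G$ *regular* if $ab\in E(H)$, neither end is lost, and
$$\{\text{$G$-roots }z: a,b\in N_G(z)\}=\{\text{stable roots }z:a,b\in N_H(z)\}.\tag{1}$$
Let $M$ be the number of edges of $G$ that are not regular.

**Lemma 4.** *We have $\mathbb E[M]\le16\,\mathsf{OPT}$. At most $7M$ edges of $G$ join two vertices outside $\Lambda$ whose roots lie in different segments or are more than two links apart on $P$.*

*Proof.* At most $\mathsf{OPT}+\operatorname{vol}(\Lambda)$ edges are absent from $H$ or have a lost end. A vertex $z$ can violate (1) in three ways.

- *It is a stable root with $a,b\in N_H(z)$, but one end is outside $N_G(z)$.* This affects at most $y(z)|N_H(z)|$ edges, and $z$ is an $H$-root with probability $1/|N_H(z)|$.
- *It is a $G$-root with $a,b\in N_G(z)$, but one end is outside $N_H(z)$.* This affects at most $y(z)\Delta_z$ edges, and $z$ is a $G$-root with probability $1/\Delta_z$.
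- *It is a $G$-root with $a,b\in N_G(z)$, but it is not an $H$-root.* This affects at most $\Delta_z^2/2$ edges. For some $v\in N_H(z)\setminus N_G(z)$, the two lowest vertices of $N_G(z)\cup\{v\}$ must be $v$ and then $z$. This has probability at most $y(z)/\Delta_z^2$.

The three cases contribute at most $\frac52\sum_zy(z)=5\,\mathsf{OPT}$ in expectation. Lemma 3 now gives the bound on $\mathbb E[M]$.

Consider a regular edge $ab$ with $a<b$ and roots $\alpha<\beta$. Any $H$-root between $\alpha$ and $\beta$ lies between $a$ and $b$. It is therefore adjacent in $H$ to both, and by Lemma 2(b) there is at most one such root. An $H$-root $z<\alpha$ is not adjacent to $b$ in $H$, since $z<\alpha<b$ would make it adjacent to $\alpha$. Likewise, an $H$-root $z>\beta$ is not adjacent to $a$.

By (1), the route of $ab$ is therefore the subpath of $P$ from $\alpha$ to $\beta$, and it has at most two links. In particular, the links outside $P$ have total weight $W\le2M$.

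If a root leaves $j$ links of $P$ unmarked, it marks at least $j$ links outside $P$, each at least as heavy. Each link has two ends, so the links of $P$ lost through marking weigh at most $2W$. The cycles in Step 2 are disjoint, and each contains a link outside $P$. So the links removed from cycles weigh at most $W$.

Thus the broken links weigh at most $3W\le6M$. The route of a regular edge between different segments uses a broken link, so there are at most $6M$ such edges. Adding the $M$ irregular edges completes the proof. ∎

### 4.3 Ordering within a basin

Call a tagged vertex $w$ with root $z$ *faithful* if it is not lost and, when its tag is inner, that tag is also the lowest element of $N_H(w)\oplus N_H(z)$ under the second ranking. Let $B$ be the set of tagged vertices that are not faithful. Let $U$ consist of $B$ together with all members of unselected classes.

**Lemma 5.** *The faithful members of a class all lie on the same side of their root. Moreover, $\mathbb E[\mu(B)]\le20\,\mathsf{OPT}$, and $\mu(U)\le2\mu(B)$ with probability at least $3/4$.*

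*Proof.* By Lemma 2(a), a faithful vertex with an outer tag lies on the same side of the root as its tag. For inner tags, consider $H$-neighbors $w<z<w'$ of $z$. We have
$$N_H(w)\oplus N_H(z)=[l(w),l(z))\cup(r(w),r(z)],$$
$$N_H(w')\oplus N_H(z)=[l(z),l(w'))\cup(r(z),r(w')].$$
These sets are disjoint because $l(w')\le z\le r(w)$. This proves the first claim. It also shows that the sets on each side of $z$ form a chain under inclusion.

Lost vertices contribute at most $\operatorname{vol}(\Lambda)$ to $\mu(B)$. Now fix the first ranking, and take $w\notin\Lambda$ with an inner tag. The sets $N_G(w)\oplus N_G(z)$ and $N_H(w)\oplus N_H(z)$ differ in at most $y(w)+y(z)=Y(w)$ elements, and the first has size $L(w)$. By Fact 2, $w\in B$ with probability at most $Y(w)/L(w)$. Since $\mu(w)\le L(w)$, its expected contribution is at most $Y(w)$. Lemma 3 gives $\mathbb E[\mu(B)]\le20\,\mathsf{OPT}$.

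Call a class *genuine* if it has a faithful member. We bound the number of genuine classes using *records*: entries of a list that are lower than all earlier entries.

In a fixed list of length $k\le n$, the $i$th entry is a record with probability $1/i$, independently of the others. The number $R$ of records therefore satisfies $\mathbb E[2^R]=k+1$, so $\Pr[R\ge t]\le(n+1)2^{-t}$. Consider the following $4n$ fixed lists.

- Under the first ranking, scan $V$ rightwards or leftwards from each vertex.
- Under the second ranking, take each vertex $z$ and each side of it. List the elements of the corresponding chain so that every set in the chain is a prefix.

With probability at least $1-4n(n+1)2^{-t}\ge3/4$, each list has fewer than $t$ records. Assume this holds, and fix a stable root $z$.

The inner tag of a faithful vertex is a record in one of the two chain lists of $z$. Next let $u<z$ be the outer tag of a faithful vertex, and let $a$ be the left end of the interval $h_H^{-1}(z)$. Some vertex $w$ of depth two has $h_H(w)=u$, and $w<a\le u$. Hence $[a,u]\subseteq N_H(w)$, so $u$ is a record in the rightward scan from $a$. Outer tags to the right of $z$ are symmetric. Each basin therefore has at most $4t$ genuine classes.

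If a genuine class is unselected, then its basin has $8t$ selected classes. At least $4t$ of these are not genuine, and each is at least as heavy as every unselected class. So the unselected genuine classes weigh no more in total than the non-genuine classes, which are contained in $B$. This gives $\mu(U)\le2\mu(B)$. ∎

### 4.4 A good admissible order

We now combine the preceding lemmas with Lemma 1.

**Lemma 6.** *There are an admissible order $\pi$, a set $X\subseteq V$, and a short graph $H'$ on $V\setminus X$ with the following properties. The restriction of $\pi$ is an umbrella order for $H'$. If $k$ is the number of disagreements between $G$ and $H'$ within $V\setminus X$, then*
$$7\operatorname{vol}(X)+4k\le4\,\mathsf{OPT}+7\operatorname{vol}(\Lambda)+24\sum_wY(w)+24\mu(U)+28M.$$

*Proof.* For a stable root $z$, let $o(z)=+1$ if its segment appears forwards in Step 2, and let $o(z)=-1$ otherwise. For a segment with one root, take $o(z)=+1$.

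Give each selected genuine class the sign $o(z)$ if its faithful members lie to the right of $z$, and the sign $-o(z)$ if they lie to the left. Choose the remaining signs of selected classes arbitrarily. Let $\pi$ be the resulting order, and let
$$X=\Lambda\cup\{w\in U:\Delta_w<L(w)\}.$$
Then $\operatorname{vol}(X)\le\operatorname{vol}(\Lambda)+\mu(U\cap X)$.

For $w\in X$, put $\tilde x(w)=x(w)$. For $w\notin X$ with root $z$, start from
$$x(z)+o(z)\operatorname{sign}(w)L(w).\tag{2}$$
Let $\tilde x(w)$ be the nearest point to (2) in the interval spanned by the coordinates of the $H$-basin of $z$. This projection does not increase the distance to $x(w)$.

The trajectory of such a $w$ is monotone and follows edges of $H$. Applying Fact 1 to each step gives
$$\big|L(w)-|x(w)-x(z)|\big|\le2Y(w).$$
If $w\notin U$, then either $L(w)=0$ or (2) has the correct sign. In both cases $|\tilde x(w)-x(w)|\le2Y(w)$. If $w\in U\setminus X$, a wrong sign adds at most $2L(w)=2\mu(w)$. Therefore
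$$m:=\sum_w|\tilde x(w)-x(w)|\le2\sum_wY(w)+2\mu(U\setminus X).$$

Define an order $\prec$ on $V$ as follows. List the $H$-basins in the order $<$. Within a basin with stable root $z$, list the vertices outside $X$ according to $\pi$ if $o(z)=+1$, and according to its reverse otherwise. By (2), $\tilde x$ is nondecreasing along this list. Insert the vertices of $X$ into their $H$-basins so that this remains true.

Because of the projection, $\tilde x$ is nondecreasing along all of $\prec$. Lemma 1 gives a graph $H_1$ with umbrella order $\prec$ that has at most $\mathsf{OPT}+3m$ disagreements with $G$.

Let $H'$ consist of those edges of $H_1$ within $V\setminus X$ whose ends have roots in the same segment and at most two links apart. This graph is short. The vertices of $V\setminus X$ belonging to one segment are consecutive in the restriction of $\pi$, and on them $\pi$ agrees with $\prec$ or with its reverse. So the restriction of $\pi$ is an umbrella order for $H'$.

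Passing from $H_1$ to $H'$ creates disagreements within $V\setminus X$ only on the edges counted in Lemma 4. Hence $k\le\mathsf{OPT}+3m+7M$. Substituting the bounds on $m$ and $\operatorname{vol}(X)$ proves the lemma. ∎

### 4.5 Choosing the graph

The algorithm does not know $X$. The caps in $\Phi$ allow it to compete with Lemma 6 regardless.

**Lemma 7.** *Step 4 can be carried out in polynomial time. Its output is a unit interval graph with at most $7\operatorname{vol}(X)+4k$ disagreements, where $X$ and $k$ are as in Lemma 6.*

*Proof.* **The output costs at most $\Phi$.** An isolated vertex $v$ has at most $\Delta_v$ disagreements, and it contributes at least $\Delta_v$ to $\Phi$. Every other disagreement is charged to a vertex that is not isolated, and the counts of such a vertex are below their caps.

**The minimum of $\Phi$ is small.** Take $\pi$, $X$, and $H'$ from Lemma 6. Let $F$ join $u$ and $v$ whenever both lie weakly between the ends of some edge of $H'$ in the order $\pi$. Then $F$ is short, has umbrella order $\pi$, and agrees with $H'$ on $V\setminus X$. The vertices of $X$ contribute at most $2\operatorname{vol}(X)$ to $\Phi(\pi,F)$.

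For $v\notin X$, let $y'(v)$ count its disagreements within $V\setminus X$. If $y'(v)\ge\Delta_v$, then $v$ contributes at most $2y'(v)$. Otherwise call $v$ *light*. A light vertex has $|N_{H'}(v)|<2\Delta_v$. It contributes at most $y'(v)$ plus the number of disagreements $uv$ with $u\in X$ that are charged to it.

Fix $u\in X$ and count such disagreements $uv$. At most $\Delta_u$ of them are edges of $G$. The rest are edges of $F$ with $v$ light and $\Delta_v\le\Delta_u$. The vertices $v$ of this kind on one side of $u$ form a clique of $H'$, so there are fewer than $2\Delta_u$ on each side. Thus $u$ accounts for at most $5\Delta_u$ charges, and
$$\Phi(\pi,F)\le7\operatorname{vol}(X)+2\sum_{v\notin X}y'(v)=7\operatorname{vol}(X)+4k.$$

**The minimum can be computed.** Each basin occupies a fixed block of the positions $1,\dots,n$. A graph with umbrella order $\pi$ can be described by opening and closing the positions from left to right. In state $(i,j)$, the positions up to $j$ have been opened and those before $i$ have been closed. There are two moves.

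- *Open position $j+1$.* Its earlier neighbors are the positions $i,\dots,j$. This is allowed if $i$ and $j+1$ are at most two basins apart.
- *Close position $i$, provided $i\le j$.* Its later neighbors are the positions $i+1,\dots,j$.

The paths from $(1,0)$ to $(n+1,n)$ describe exactly the short graphs with umbrella order $\pi$.

Choose the candidate of a basin when its first position is opened, and store it in the state until its last position is closed. At most three candidates are stored at any time. The stored candidates and the state determine $c^-(v)$ when $v$ is opened, and $c^+(v)$ when $v$ is closed. Minimizing $\Phi$ is therefore a shortest path problem in an acyclic graph with $O(n^22^{24t})$ states, which is polynomial in $n$. ∎

### 4.6 Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* All four steps take polynomial time. Let
$$Z=4\,\mathsf{OPT}+7\operatorname{vol}(\Lambda)+24\sum_wY(w)+48\mu(B)+28M.$$
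By Lemmas 5, 6, and 7, the output has at most $Z$ disagreements with probability at least $3/4$. By Lemmas 3, 4, and 5,
$$\mathbb E[Z]\le(4+70+240+960+448)\,\mathsf{OPT}=1722\,\mathsf{OPT}.$$
Markov's inequality gives $Z\le3444\,\mathsf{OPT}$ with probability at least $1/2$. This includes the case $\mathsf{OPT}=0$, where $Z=0$ always. One run therefore succeeds with probability at least $1/4$. We return the best of $O(\log n)$ independent runs. ∎

*Proof of Corollary 1.* Let the two values be $a<b$, and let $G$ join the pairs of value $a$. Apply Theorem 1. Let $R$ equal $a$ on the edges of the output and $b$ on all other pairs. Then $R$ is Robinson, and for finite $p$,
$$\|D-R\|_p\le(b-a)(3444\,\mathsf{OPT})^{1/p}.$$
For any Robinson $R^*$, the pairs with $R^*<(a+b)/2$ form a graph with an umbrella order. Hence $|D-R^*|\ge(b-a)/2$ on at least $\mathsf{OPT}$ pairs, which gives the claimed ratio. For $p=\infty$, the same argument gives ratio $2$ if $\mathsf{OPT}>0$, and $R=D$ otherwise. ∎

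## 5 Conclusion

Unit Interval Editing admits a constant-factor approximation and, unless $\mathsf P=\mathsf{NP}$, no approximation scheme. The neighborhood comparisons that identify clusters in correlation clustering also locate vertices on a line, with errors that can be charged to the optimal disagreements.

Several questions remain. The constant and the running time can likely be improved substantially, and we do not know a deterministic algorithm. Proposition 1 rules out one solution for all norms of the disagreement vector, but it does not rule out a constant factor for each norm separately. Finally, our result covers dissimilarities with two values. Fitting a general dissimilarity in the $\ell_1$-norm requires one order that serves every threshold graph, and we do not obtain a constant factor for that problem.

## A Lower Bounds

Both proofs use one observation. Let $V$ be partitioned into parts, and let $F$ be a graph with an umbrella order. Call a part $K$ *sound* if $K=N_F(p)$ for some $p\in K$. A sound part is an interval. No edge of $F$ passes over it, since the ends of such an edge would be adjacent to $p$. Therefore edges between different sound parts join only parts that are consecutive among the sound parts.

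*Proof of Theorem 2.* We use the following result [3, 21]. For some constant $d$, the traveling salesman problem with distances one and two has no approximation scheme unless $\mathsf P=\mathsf{NP}$, even when the pairs at distance one form a graph $J$ of maximum degree $d$.

Build $G$ by replacing each vertex of $J$ with a clique of size $5d+1$. Replace each edge of $J$ with a single edge between the two cliques, so that no two of these edges share an end.

Suppose that deleting $k$ edges from $J$ leaves a disjoint union of paths. Deleting the corresponding edges from $G$ leaves a unit interval graph: list the cliques along each path, with the ends of the connecting edges first and last in their cliques.

Conversely, let $F$ be a unit interval graph with $k$ disagreements. If fewer than $2d$ disagreements meet a clique, then one of its vertices has no disagreement and no outside neighbor in $G$. Such a clique is sound.

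Delete from $J$ all edges at unsound cliques. Each disagreement meets at most two cliques, so the number of deleted edges is at most the number of disagreements that meet unsound cliques. Also delete the edges between sound cliques whose counterparts are missing from $F$. This makes at most $k$ deletions in total. By the observation, what remains is a disjoint union of paths.

Let $J$ have $N$ vertices. A disjoint union of paths with $f$ edges extends to a tour of length at most $2N-f$. A tour of length $T$ contains such a union with at least $2N-T-1$ edges. Since $\mathsf{OPT}\le dN/2$, a $(1+\varepsilon)$-approximation for $G$ yields a tour within $1+\varepsilon dN/2$ of the shortest. Every tour has length at least $N$, so an approximation scheme for editing would give one for the traveling salesman problem. ∎

*Proof of Proposition 1.* Let $s$ be a perfect square, and take three cliques of size $5s^2$. Connect one pair of cliques by a star with $s^{3/2}$ edges. Connect each of the other two pairs by a complete bipartite graph $K_{s,s}$. Use disjoint vertex sets for the three connections.

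Deleting any one connection leaves a unit interval graph. So there is a solution with $s^{3/2}$ disagreements in total, and another with at most $s$ disagreements at each vertex.

Now consider any unit interval graph. If it has at least $s^2$ disagreements, it is a factor $\sqrt s$ from optimal in the $\ell_1$-norm. Otherwise each clique has a vertex with no disagreement and no outside neighbor in $G$, so all three cliques are sound. By the observation, one connection is deleted entirely, and it must be the star. The center of the star then has at least $s^{3/2}$ disagreements, which is a factor $\sqrt s$ from optimal in the $\ell_\infty$-norm. Since $n=15s^2$, we have $\sqrt s=\Omega(n^{1/4})$. ∎
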